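# A short proof of unconditional well-posedness for the Maxwell–Klein–Gordon system below the energy norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pecher proved unconditional local well-posedness of the Maxwell–Klein–Gordon system on $\mathbb R^{1+3}$ in $H^s$, for $s>0.913\ldots$ in Coulomb gauge and $s>0.906\ldots$ in Lorenz gauge. We give a short self-contained proof of both existence and uniqueness, valid for $s>7/8$ in both gauges. It rests on one elementary trilinear estimate.

## 1. Introduction

Let $m>0$ and give $\mathbb R^{1+3}$ the metric $\mathrm{diag}(-1,1,1,1)$. The Maxwell–Klein–Gordon system for a complex field $\phi$ and a real potential $A_\mu$ is

$$\Box A_\nu-\partial_\nu\partial^\mu A_\mu=-J_\nu,\qquad D^\mu D_\mu\phi=m^2\phi. \tag{1}$$

Here $\Box=-\partial_t^2+\Delta$, $D_\mu=\partial_\mu+iA_\mu$ and $J_\mu=\operatorname{Im}(\phi\overline{D_\mu\phi})$. We write $A$ and $J$ for the spatial parts. In Lorenz gauge, $\partial^\mu A_\mu=0$, the system becomes

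$$\Box A_\mu=-J_\mu,\qquad(\Box-m^2)\phi=-2iA^\mu\partial_\mu\phi+A^\mu A_\mu\phi. \tag{2}$$

Let $\mathcal H^r$ be the space of $f$ with $\hat f\in L^1_{\rm loc}$ and finite norm $\|\nabla f\|_{H^{r-1}}$, so that $\mathcal H^1=\dot H^1$. We abbreviate $C([0,T];E)$ to $CE$, and similarly for $C^1$ and $L^p$.

**Theorem 1.** *Let $s>7/8$, and prescribe $(\phi,\partial_t\phi)(0)=(\phi_0,\phi_1)\in H^s\times H^{s-1}$.*

**(C)** *Prescribe divergence-free data $(A,\partial_tA)(0)=(a,\dot a)\in H^s\times H^{s-1}$. For some $T>0$, system (1) has a solution with $\operatorname{div}A=0$ and*

$$\phi,A\in CH^s\cap C^1H^{s-1},\qquad A_0\in C\dot H^1,\qquad\partial_tA_0\in CL^2.$$

*It is unique in this class.*

**(L)** *Let $\max(\frac34,s-\frac12)<r<2s-1$ and $r\le s$. Prescribe $(A_\mu,\partial_tA_\mu)(0)=(a_\mu,\dot a_\mu)\in\mathcal H^r\times H^{r-1}$ satisfying the constraints*

$$\dot a_0=\operatorname{div}a,\qquad\operatorname{div}\dot a-\Delta a_0=J_0(0). \tag{3}$$

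*For some $T>0$, system (2) has a solution with*

$$\phi\in CH^s\cap C^1H^{s-1},\qquad A_\mu\in C\mathcal H^r,\qquad\partial_tA_\mu\in CH^{r-1}. \tag{4}$$

*It satisfies $\partial^\mu A_\mu=0$, and hence (1). Uniqueness for (2), (3) in the class (4) holds for every $r>3/4$.*

### Previous results

Klainerman and Machedon [KM] proved finite-energy well-posedness in Coulomb gauge. Masmoudi and Nakanishi [MN] made the uniqueness unconditional, following Zhou's work [Z] on a model equation. Selberg and Tesfahun [ST] treated finite energy in Lorenz gauge.

Below the energy norm, well-posedness with uniqueness in auxiliary spaces is due to Cuccagna [C], Machedon–Sterbenz [MS] and Keel–Roy–Tao [KRT] in Coulomb gauge, and to Pecher [P1, P2] in Lorenz gauge.

The best unconditional results I know are Pecher's [P, Theorems 3.1 and 4.2]. They require $s>(25-\sqrt{313})/8\approx0.914$ in Coulomb gauge. In Lorenz gauge they require $s>s_0\approx0.907$, with $r$ slightly below $2s-1$. His proof runs a separate infinite iteration of exponents for each gauge. Each iteration ends in a conditional well-posedness theorem. These theorems rest on the product atlas [AFS], Tao's null-form estimates [T], and [P1].

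### What is new

Theorem 1 lowers both thresholds to $7/8$, but the main point is the proof.

* We analyse only one system, in which $A_0$ is explicit and $\partial_tA_0$ does not occur. The Lorenz case follows by a change of gauge.
* All the nonlinear space-time estimates, including the null-form estimates, come from Proposition 4.
* Three steps replace the infinite iterations. Up to small increments in the exponents, every solution satisfies successively
$$A\in X^{1/2,1/2},\qquad\phi\in X^{5/8,1/2},\qquad J_\mu\in L^2H^{-1/2}.$$
The last bound is exactly what the contraction argument needs.

Beyond textbook Fourier analysis, we quote only the Sobolev product law and the standard linear $X^{s,b}$ estimate.

Several ideas are borrowed. Upgrading an arbitrary solution by interpolation is the strategy of [ST, P]. Lemma 3 is a version of the Klainerman–Tataru improved Strichartz estimate [KT]. The null structure and its symbol bound go back to Klainerman and Machedon. A potential space close to $X^{1/2+,1}$ is used in [P1].

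### Comparison with the statements in [P]

The condition written $A_0\in C^1L^2$ in [P] is understood as $\partial_tA_0\in CL^2$, since $A_0\notin L^2$ in general.

The constraints (3) are forced by (1) and the Lorenz condition. They are imposed in [P1], from which [P] takes existence, and we read [P, Theorem 4.2] with them. That theorem uses half-wave variables and splits $A_\mu$ into a free wave and a remainder in $CH^r$. This describes the class (4), because the remainder vanishes initially and has its time derivative in $CH^{r-1}$. Its different sign convention does not affect our proof of (L).

Below the energy norm, Theorem 1 thus contains both of Pecher's theorems. His Lorenz statement also lists $1<s\le2$, where $r=2s-1-$ exceeds $s$. Theorem 1 includes uniqueness in that range. Existence with $r>s$ is false, as the Appendix shows, so the condition $r\le s$ cannot be removed.

## 2. Notation and linear facts

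The letters $L,N$ denote dyadic numbers $\ge1$. Let $f_N=P_Nf$ be the inhomogeneous Littlewood–Paley pieces, with frequencies $|\xi|\le2N$, where the symbol of $P_1$ equals $1$ on the unit ball. Put $f^\flat=P_1f$ and $f^\sharp=f-f^\flat$. Let $\mathbb P$ be the projection onto divergence-free fields.

Call $(\alpha,\beta,\gamma)$ a **$\sigma$-triple** if $\alpha+\beta+\gamma>\sigma$ and any two entries have a nonnegative sum. The Sobolev product law says that, for every $\frac32$-triple,

$$\Big|\int fgh\,dx\Big|\lesssim\|f\|_{\mathcal H^\alpha}\|g\|_{H^\beta}\|h\|_{H^\gamma}. \tag{S}$$

We may use $\mathcal H^\alpha$ here in place of $H^\alpha$. Indeed, $\widehat{f^\flat}$ is integrable and compactly supported, so multiplication by $f^\flat$ is bounded on every Sobolev space.

All products below are defined at fixed time by (S). Associativity and the Leibniz rule extend to them by density. For $\kappa>\frac12$ and $s>\frac34$, (S) gives

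$$\mathcal H^\kappa\cdot H^\rho\subset H^{\rho-1}\quad(0\le\rho\le\kappa+1),\qquad\mathcal H^{\kappa+1}\cdot H^\rho\subset H^\rho\quad(|\rho|\le\kappa+1), \tag{5}$$

$$H^s\cdot H^{s-1}\subset\dot H^{-1}\cap H^{s-2}. \tag{6}$$

The space $X^{\rho,\theta}$ has norm $\|\langle\xi\rangle^\rho\langle|\tau|-|\xi|\rangle^\theta\tilde u\|_{L^2}$, where $\tilde u$ is the space-time Fourier transform. Its restriction to $[0,T]$, with $T\le1$, is $X_T^{\rho,\theta}$. Set

$$\mathbf H^\rho=H^\rho\times H^{\rho-1},\qquad\mathbf X^{\rho,\theta}=X^{\rho,\theta}\times X^{\rho-1,\theta},\qquad b=\tfrac12+\tfrac\varepsilon2,\qquad c=\tfrac12-\varepsilon.$$

The small number $\varepsilon>0$ is chosen after the finitely many Sobolev exponents in each argument. Sobolev embedding in time gives

$$X^{\rho,b}\subset CH^\rho,\qquad X^{\rho,c}\subset L^{1/\varepsilon}H^\rho.$$

**Lemma 2.** *Let $U=(u,v)$ solve $\partial_tU=(v,(\Delta-m^2)u)+F$ on $[0,T]$. We allow $m=0$ if all frequencies satisfy $|\xi|\ge1$.*

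*(a) If $-\frac12<\theta'\le0\le\theta\le1+\theta'$, then*

$$\|U\|_{\mathbf X_T^{\rho,\theta}}\lesssim\|U(0)\|_{\mathbf H^\rho}+T^{1+\theta'-\theta}\|F\|_{\mathbf X_T^{\rho,\theta'}}.$$

*(b) If $U\in C\mathbf H^\rho$ and $F\in L^2\mathbf H^{\rho-1/2}$, then $U\in\mathbf X_T^{\rho-b/2,b}$.*

*Proof.* Let $\omega=(m^2-\Delta)^{1/2}$ and $u_\pm=u\mp i\omega^{-1}v$. Then $(\partial_t\mp i\omega)u_\pm=F_1\mp i\omega^{-1}F_2$, and $\langle|\tau|-|\xi|\rangle\lesssim\langle\tau\mp\omega(\xi)\rangle$. So (a) is the standard estimate [GTV, Lemma 2.1] for these two equations.

For (b), continue $U$ outside $[0,T]$ as a free solution and multiply by a smooth time cutoff. Then $u_\pm\in L^2H^\rho$ and $(\partial_t\mp i\omega)u_\pm\in L^2H^{\rho-1/2}$. Hence the extension lies in $\mathbf X^{\rho,0}\cap\mathbf X^{\rho-1/2,1}$. Hölder's inequality finishes the proof. ∎

## 3. The trilinear estimate

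**Lemma 3.** *Let $L\le N$, and let the spatial frequencies of $u$ lie in a ball $\Omega\subset\{|\xi|\le4N\}$ of radius $L$. Then*

$$\|u\|_{L_t^{1/c}L_x^\infty}\lesssim(L^{1+5\varepsilon}N)^{1/2}\|u\|_{X^{0,c}}.$$

*Proof.* Let $K(t,x)=\int_\Omega e^{i(t|\xi|+x\cdot\xi)}\,d\xi$. We claim that $|K|\lesssim LN/|t|$. Use spherical coordinates $(\varrho,\vartheta,\varphi)$ with axis $x$.

Suppose $|x|\ge|t|/2$. Each meridian meets $\Omega$ in at most two arcs, and on each arc

$$\Big|\int e^{i\varrho|x|\cos\vartheta}\sin\vartheta\,d\vartheta\Big|\le\frac2{\varrho|x|}.$$

The claim follows because $\varrho\le4N$ ranges over an interval of length at most $2L$.

Suppose $|x|<|t|/2$, and let $R=\sup_\Omega|\xi|$. Each ray meets $\Omega$ in an interval, on which the phase is linear with slope at least $|t|/2$ in absolute value. Integration by parts bounds the radial integral by $CR^2/|t|$. The rays meeting $\Omega$ fill a solid angle $O(L^2/R^2)$, which proves the claim.

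Interpolating with the trivial bound $|K|\lesssim L^3$ gives

$$|K(t,x)|\lesssim L^{1+5\varepsilon}N|t|^{5\varepsilon-1}.$$

By splitting into $\pm\tau>0$ and reversing time, it suffices to bound the multiplier $\mathcal T$ with symbol $1_\Omega(\xi)\langle\tau-|\xi|\rangle^{-c}$ from $L^2$ to $L^{1/c}L^\infty$. The operator $\mathcal T\mathcal T^*$ is convolution with a constant times $G(t)K(t,x)$. Here $G$ is the Bessel kernel with $\hat G=\langle\tau\rangle^{-2c}$, so $|G(t)|\lesssim|t|^{-2\varepsilon}e^{-|t|/2}$. Thus

$$|GK|\lesssim L^{1+5\varepsilon}N\,|t|^{3\varepsilon-1}e^{-|t|/2}.$$

This function of $t$ belongs to $L^{1/(2c)}$, because $1-3\varepsilon<2c$. Young's inequality in time completes the proof. ∎

**Proposition 4.** *For every $(\frac12+3\varepsilon)$-triple $(\alpha,\beta,\gamma)$,*

$$\Big|\iint uvw\Big|\lesssim\|u\|_{X^{\alpha+1/2,c}}\|v\|_{L^{1/\varepsilon}H^\beta}\|w\|_{L^2H^\gamma}. \tag{T}$$

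*If $u$ is a divergence-free vector field, then also*

$$\Big|\iint(u\cdot\nabla v)w\Big|\lesssim\|u\|_{X^{\alpha+1/2,c}}\|v\|_{L^{1/\varepsilon}H^{\beta+1/2}}\|w\|_{L^2H^{\gamma+1/2}}. \tag{T$'$}$$

Only one factor is measured in an $X$-norm. This is why the estimate is useful for arbitrary solutions.

*Proof.* Put $\sigma=\frac12+3\varepsilon$. Let $\mathcal Q_L$ be a tiling of frequency space by cubes of side $L$, and let $u_{N,Q}$ be the Fourier restriction of $u_N$ to $Q$. Define

$$M_N(t)=\sum_{L\le N}L^{-\sigma}\Big(\sum_{Q\in\mathcal Q_L}\|u_{N,Q}(t)\|_\infty^2\Big)^{1/2}.$$

Lemma 3 and Minkowski's inequality give $\|M_N\|_{L^{1/c}}\lesssim N^{1/2}\|u_N\|_{X^{0,c}}$.

At a fixed time, with $L=\min(N_1,N_2,N_3)$, we have

$$\Big|\int u_{N_1}v_{N_2}w_{N_3}\,dx\Big|\lesssim L^\sigma M_{N_1}\|v_{N_2}\|_2\|w_{N_3}\|_2. \tag{7}$$

Indeed, if $L=N_1$, only $O(1)$ cubes of $\mathcal Q_L$ occur. If $L=N_2$, the functions $u_{N_1,Q}v_{N_2}$ have boundedly overlapping Fourier supports, so

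$$\|u_{N_1}v_{N_2}\|_2^2\lesssim\sum_{Q\in\mathcal Q_L}\|u_{N_1,Q}\|_\infty^2\|v_{N_2}\|_2^2.$$

The case $L=N_3$ is symmetric.

The integral in (7) vanishes unless the two largest $N_j$ are comparable. In that case $L^\sigma\lesssim L^{-\eta}N_1^\alpha N_2^\beta N_3^\gamma$, where $\eta=\alpha+\beta+\gamma-\sigma>0$. Apply Cauchy–Schwarz in the two largest frequencies and sum the geometric series in $L$. This gives

$$\Big|\int uvw\,dx\Big|\lesssim\Big(\sum_NN^{2\alpha}M_N^2\Big)^{1/2}\|v\|_{H^\beta}\|w\|_{H^\gamma}.$$

Hölder's inequality in time, with $c+\varepsilon+\frac12=1$, and Minkowski's inequality yield (T).

For (T′), integrate by parts in each dyadic piece so that the derivative falls on whichever of $v,w$ has the lower frequency. Then (7) acquires the factor $\min(N_2,N_3)\le(N_2N_3)^{1/2}$, and we sum as before. ∎

**Corollary 5.** *Let $\kappa>\frac12$, $\frac12\le\rho<\kappa+\frac12$, $s>\frac34$ and $\operatorname{div}B=0$. Then*

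$$\|fgu\|_{X^{\rho-1,-c}}\lesssim\|f\|_{X^{\kappa,c}}\|g\|_{X^{\kappa,c}}\|u\|_{X^{\rho,c}}, \tag{8}$$

$$\|B\cdot\nabla u\|_{X^{\rho-1,-c}}\lesssim\|B\|_{X^{\kappa,1}}\|u\|_{X^{\rho,c}}, \tag{9}$$

$$\|\mathbb P(w\nabla u)\|_{X^{s-1,-c}}\lesssim\|u\|_{X^{s,c}}\|w\|_{X^{s,c}}. \tag{10}$$

*Proof.* Estimate (T) with the triple $(\kappa-\frac12,\kappa,\frac12-\kappa)$ bounds $fg$ in $L^2H^{\kappa-1/2}$. Now apply (T) with $(\rho-\frac12,1-\rho,\kappa-\frac12)$ to $u$, a test function, and $fg$. This proves (8).

By duality, both (9) and (10) are bounds for $I=\iint(B\cdot\nabla u)w$ with $\operatorname{div}B=0$. Let $(\tau_j,\xi_j)$ be the frequencies of $B,u,w$, which sum to zero. Put $\Lambda=\max_j\langle|\tau_j|-|\xi_j|\rangle$. Since $\tilde B\perp\xi_1$, the symbol of $I$ is at most $|\xi_1\times\xi_2|/|\xi_1|$.

The vectors $\xi_j$ form a triangle with sides $l_1\le l_2\le l_3$. The number $d=l_1+l_2-l_3$ is the smallest of the numbers $|l_1\pm l_2\pm l_3|$. Since $\sum\tau_j=0$, we get $d\le3\Lambda$. Also $d\le l_1\le|\xi_1|$. By Heron's formula,

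$$4|\xi_1\times\xi_2|^2=d\,(l_1-l_2+l_3)(l_2-l_1+l_3)(l_1+l_2+l_3)\le12\,d\,l_1l_2l_3.$$

Therefore

$$\frac{|\xi_1\times\xi_2|}{|\xi_1|}\lesssim\Big(\frac d{|\xi_1|}\Big)^{1/2}|\xi_2|^{1/2}|\xi_3|^{1/2}\lesssim\Lambda^c\langle\xi_1\rangle^{-c}\langle\xi_2\rangle^{1/2}\langle\xi_3\rangle^{1/2}.$$

So $|I|$ is bounded by a sum of three integrals $\iint B'u'w'$. The factors have Fourier transforms

$$\langle\xi\rangle^{-c}|\tilde B|,\qquad\langle\xi\rangle^{1/2}|\tilde u|,\qquad\langle\xi\rangle^{1/2}|\tilde w|,$$

and in each integral one factor carries the extra weight $\langle|\tau|-|\xi|\rangle^c$.

In (9), the test function is $w\in X^{1-\rho,c}$. Since $2c<1$, we have $B'\in X^{\kappa+c,c}$ in all three integrals. Apply (T) with $B'$ as the first factor and exponents $\kappa-\varepsilon$, $\rho-\frac12$, $\frac12-\rho$. As the second factor, take one of $u',w'$ that does not carry the extra weight.

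In (10), the test function is $B\in X^{1-s,c}$. Put the factor carrying the extra weight last, and put an unweighted one of $u',w'$ first. Then (T) applies with $\alpha=s-1$ and $\{\beta,\gamma\}=\{s-\frac12,\frac32-s-\varepsilon\}$. ∎

## 4. The reduced system

Put $\pi=D_0\phi$, $U=(\phi,\pi)$ and $\mathbf A=(A_0,A)$. When $\operatorname{div}A=0$, system (1) implies

$$\partial_tU=(\pi,(\Delta-m^2)\phi)+\mathcal L_{\mathbf A}U,\qquad\Box A=-\mathbb PJ,\qquad A_0=(-\Delta)^{-1}J_0, \tag{R}$$

where

$$\mathcal L_{\mathbf A}U=\big(-iA_0\phi,\ -iA_0\pi+2iA\cdot\nabla\phi-|A|^2\phi\big),$$

$$J_0=\operatorname{Im}(\phi\bar\pi),\qquad J=\operatorname{Im}\big(\phi\,\overline{(\nabla+iA)\phi}\big).$$

The data for (R) are $U(0)$ and the divergence-free pair $(A,\partial_tA)(0)$.

Let $Y_T^\kappa$ be the Banach space of real $\mathbf A$ with $\operatorname{div}A=0$ and finite norm

$$\|A_0\|_{L^2\mathcal H^{\kappa+1}}+\|A\|_{C\mathcal H^\kappa}+\|A^\sharp\|_{X_T^{\kappa,1}}.$$

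We need three estimates.

**The potential.** By the energy inequality and Lemma 2(a), the last two equations of (R) imply

$$\|\mathbf A\|_{Y_T^\kappa}\lesssim\|(A,\partial_tA)(0)\|_{\mathcal H^\kappa\times H^{\kappa-1}}+\sum_\mu\|J_\mu\|_{L^2(H^{\kappa-1}\cap\dot H^{-1})}. \tag{11}$$

**The scalar field.** If $\kappa>\frac12$ and $\frac12\le\rho<\kappa+\frac12$, then

$$\|\mathcal L_{\mathbf A}U\|_{\mathbf X_T^{\rho,-c}}\lesssim\big(\|\mathbf A\|_{Y_T^\kappa}+\|\mathbf A\|_{Y_T^\kappa}^2\big)\|U\|_{\mathbf X_T^{\rho,b}}. \tag{12}$$

Indeed, every term containing $A_0$ or $A^\flat$ is bounded in $L^2\mathbf H^\rho$ by (5). The remaining terms, $|A^\sharp|^2\phi$ and $A^\sharp\cdot\nabla\phi$, are covered by (8) and (9).

**The current.** Call $(s,\kappa)$ *admissible* if

$$\max(\tfrac12,s-\tfrac12)<\kappa<2s-1,\qquad\kappa\le s.$$

This forces $s>\frac34$. For such a pair, (6) and (T) with $(s-\frac12,s-1,1-\kappa)$ give

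$$\|uv\|_{L^2(H^{\kappa-1}\cap\dot H^{-1})}\lesssim T^\varepsilon\|u\|_{X_T^{s,b}}\|v\|_{L^\infty H^{s-1}}. \tag{13}$$

This controls all of $J_\mu$, including its cubic part, since $A\phi\in CH^{s-1}$ by (5).

**Proposition 6 (existence).** *Let $(s,\kappa)$ be admissible. For data in $\mathbf H^s\times\mathcal H^\kappa\times H^{\kappa-1}$, system (R) has a solution $(U,\mathbf A)\in\mathbf X_T^{s,b}\times Y_T^\kappa$ for some $T>0$, and $J_\mu\in L^2H^{\kappa-1}$. Any two solutions in this space with the same data agree near $t=0$.*

*Proof.* Given $(U,\mathbf A)$, compute $\mathcal L_{\mathbf A}U$ and $J_\mu$, and solve the linear equations in (R) with these sources. The resulting map is the free solution plus bilinear and trilinear terms. By Lemma 2(a) and the multilinear bounds (11)–(13), these terms have norm $O(T^{\varepsilon/2})$, since $1-b-c=\varepsilon/2$.

The map is therefore a contraction on any given sufficiently large ball, once $T$ is small. This proves both existence and uniqueness. The bound on $J_\mu$ is (13). ∎

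**Proposition 7 (unconditional uniqueness).** *Let $s>\frac78$ and $r>\frac34$. For given data, (R) has at most one solution with*

$$U\in C\mathbf H^s,\qquad A\in C\mathcal H^r,\qquad\partial_tA\in CH^{r-1}.$$

*Proof.* Lowering the exponents, we may assume that $s=\frac78+\delta$ and $r=\frac34+\delta$, with $0<\varepsilon\ll\delta<\frac18$. Take any such solution. By (5), $(\nabla+iA)\phi\in CH^{s-1}$.

*Step 1: the potential.* Estimate (S) with $(s,s-1,\frac32-r)$ gives $J_\mu\in CH^{r-3/2}$. Hence, by (6) and Lemma 2(b),

$$A_0\in C\mathcal H^{5/4},\qquad A^\sharp\in X_T^{1/2+\delta/2,\,b}.$$

*Step 2: the scalar field.* We check that $\mathcal L_{\mathbf A}U\in L^2\mathbf H^{s-1/2}$.

* By (S), multiplication by $A_0$ maps $H^s$ to $H^{s-1/2}$ and $H^{s-1}$ to $H^{s-3/2}$.
* By (S), multiplication by $A$ maps $H^s$ to $H^{s-3/4}$ and $H^{s-3/4}$ to $H^{s-3/2}$. This handles $|A|^2\phi$.
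* The term $A^\flat\cdot\nabla\phi$ lies in $CH^{s-1}$.
* Step 1 and (T′) with $(\frac\delta2,s-\frac12,1-s)$ give $A^\sharp\cdot\nabla\phi\in L^2H^{s-3/2}$.

Lemma 2(b) now gives

$$U\in\mathbf X_T^{5/8+\delta/2,\,b}.$$

*Step 3: the current.* Apply (T) with $(\frac18+\frac\delta2,s-1,\frac12-\delta)$ to $\phi$, $\overline{D_\mu\phi}$ and a test function. It gives

$$J_\mu\in L^2H^{-1/2+\delta}.$$

By (6) and (11), $\mathbf A\in Y_T^\kappa$ with $\kappa=\frac12+\delta$.

*Conclusion.* With this $\mathbf A$ fixed, the equation for $U$ is linear. By (12) and Lemma 2(a), for small $T'$ its Duhamel map is a contraction both on $\mathbf X_{T'}^{1/2,b}$ and on the smaller space $\mathbf X_{T'}^{s,b}$. The two fixed points must coincide. By Step 2 the first one is $U$, so $U\in\mathbf X_{T'}^{s,b}$.

The pair $(s,\kappa)$ is admissible. So Proposition 6 shows that any two solutions with the same data agree near $t=0$. They are continuous in time, and the argument can be restarted at any time where they agree. Hence they agree throughout. ∎

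## 5. Proof of Theorem 1

It remains to pass between (R) and the original equations.

### Conservation of charge

**Lemma 8.** *Let $\phi\in CH^{7/8}\cap C^1H^{-1/8}$ and $A_\mu\in C\mathcal H^r$ with $r>\frac34$. If $h=D^\mu D_\mu\phi$ lies in $CH^{-7/8}$, then $\partial^\mu J_\mu=\operatorname{Im}(\phi\bar h)$.*

*Proof.* Put $\pi_\mu=D_\mu\phi$ and $S=\sum_{L\le N}P_L$. Then

$$\partial^\mu\operatorname{Im}\big(S\phi\,\overline{S\pi_\mu}\big)=\operatorname{Im}\Big(S(\pi^\mu-iA^\mu\phi)\,\overline{S\pi_\mu}+S\phi\,\overline{S(h-iA^\mu\pi_\mu)}\Big).$$

The term $S\pi^\mu\overline{S\pi_\mu}$ is real and drops out. By (S), $A^\mu\phi\in CH^{1/8}$ and $A^\mu\pi_\mu\in CH^{-7/8}$. Every remaining product therefore pairs dual Sobolev spaces, and converges as a distribution when $N\to\infty$. In the limit, the two terms containing $A^\mu$ cancel. ∎

It follows that *the solution of Proposition 6 solves (1) if $\kappa>\frac34$*. Indeed, admissibility then gives $s>\frac78$. By (6), $A_0\in C(\dot H^1\cap\mathcal H^s)$, so $\partial_t\phi=\pi-iA_0\phi\in CH^{s-1}$. The equation for $U$ says that $D^\mu D_\mu\phi=m^2\phi$. Lemma 8 gives $\partial_tJ_0=\operatorname{div}J$, and hence

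$$\partial_tA_0=(-\Delta)^{-1}\operatorname{div}J\in CL^2,\qquad\Box A+\nabla\partial_tA_0=-J.$$

Together with $\Delta A_0=-J_0$, these are the Maxwell equations in (1).

### Coulomb gauge

For any solution, $a_0=A_0(0)\in\dot H^1$ must satisfy

$$(-\Delta+|\phi_0|^2)a_0=\operatorname{Im}(\phi_0\bar\phi_1).$$

The right side lies in $\dot H^{-1}$ by (6), and $\phi_0\in L^3$. So, as in [P], the Lax–Milgram lemma gives exactly one such $a_0$. Put $\pi(0)=\phi_1+ia_0\phi_0$.

If $s\le2$, then $\pi(0)\in H^{s-1}$ by (5). The same holds for $s>2$ by elliptic regularity. Namely, if $a_0\in\mathcal H^k$ with $1\le k<s-1$, then $\pi(0),J_0(0)\in H^k$, and so $a_0\in\mathcal H^{k+2}$.

Every solution in (C) solves (R) with these data. Proposition 7 therefore gives uniqueness.

For existence, apply Proposition 6 with $\kappa=s-\frac18$. We have seen that the result solves (1), with the required regularity of $\phi$ and $A_0$. For $A$, write

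$$J=\operatorname{Im}(\phi\nabla\bar\phi)-A^\sharp|\phi|^2-A^\flat|\phi|^2.$$

By (10), (8) and (5), $\mathbb PJ\in X_T^{s-1,-c}$. Lemma 2(a) then gives $A^\sharp\in CH^s\cap C^1H^{s-1}$. Finally, $A^\flat\in C^1L^2$, because $a\in L^2$ and $\partial_tA\in CH^{\kappa-1}$. This proves (C).

### Lorenz gauge

For uniqueness we may lower $s$, so we assume throughout that $s\le r+1$. Write $\lambda=\partial^\mu A_\mu$. If $\Box A_\mu=-J_\mu$, then

$$\partial_t\lambda=\operatorname{div}\partial_tA-\Delta A_0-J_0,\qquad\Box\lambda=-\partial^\mu J_\mu. \tag{14}$$

In particular, (3) says that $\lambda$ has zero Cauchy data.

**The change of gauge.** Fix a real $\chi_0$ with $\nabla\chi_0=\mathbb Pa-a$. For a potential in the class (4), define

$$\chi(t)=\chi_0+\int_0^t(-\Delta)^{-1}\operatorname{div}\partial_tA\,dt',\qquad A'_\mu=A_\mu+\partial_\mu\chi.$$

Then $A'=\mathbb PA$ and $\partial_\mu\chi\in C\mathcal H^r$. If $\Box A_\mu=-J_\mu$ and $\lambda=0$, then by (14),

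$$\Box A'=-\mathbb PJ,\qquad-\Delta A'_0=J_0. \tag{15}$$

The function $\chi$ is the sum of an element of $C\mathcal H^{r+1}$ and a smooth time-independent function whose derivatives of positive order are bounded. By (5), summing the exponential series for the first part, multiplication by $e^{\pm i\chi}$ preserves $CH^\rho$ for $|\rho|\le r+1$.

For $\phi'=e^{-i\chi}\phi$, the Leibniz rule gives

$$D'_\mu\phi'=e^{-i\chi}D_\mu\phi,\qquad D'^\mu D'_\mu\phi'=e^{-i\chi}D^\mu D_\mu\phi.$$

Thus the current, the Klein–Gordon equation and the class $CH^s\cap C^1H^{s-1}$ are preserved in both directions.

**Existence.** Apply Proposition 6 with $\kappa=r$ to the data

$$e^{-i\chi_0}(\phi_0,\ \phi_1+ia_0\phi_0),\qquad(\mathbb Pa,\mathbb P\dot a).$$

We obtain a Coulomb solution $(\phi^*,A^*_\mu)$ of (1), with a conserved current $J_\mu\in L^2H^{r-1}$.

Solve the linear equations $\Box A_\mu=-J_\mu$ with data $(a_\mu,\dot a_\mu)$. The energy inequality puts $A_\mu$ in the class (4), and (14) gives $\lambda=0$. By (15), $A'_\mu$ and $A^*_\mu$ solve the same linear equations with the same data, so they coincide. Hence $(e^{i\chi}\phi^*,A_\mu)$ is the required solution.

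**Uniqueness.** Let $(\phi,A_\mu)$ be any solution of (2), (3) in the class (4), with $r>\frac34$. We first check the Lorenz condition.

By (2), $D^\mu D_\mu\phi=m^2\phi+i\lambda\phi$, which lies in $CH^{-7/8}$ by (S). Lemma 8 and (14) give

$$(\Box-m^2)\lambda=|\phi|^2\lambda-m^2\lambda.$$

Here $\lambda\in CH^{-1/4}$, and $|\phi|^2\in CH^{1/4}$ by (S). Apply (T) with $(\frac34,\frac14,-\frac14)$ to a test function, $|\phi|^2$ and $\lambda$. It bounds the right side in $X_t^{-5/4,-c}$ by $C\|\lambda\|_{L^2([0,t];H^{-1/4})}$. Lemma 2(a) then yields

$$\|\lambda(t)\|_{H^{-1/4}}^2\lesssim\int_0^t\|\lambda(t')\|_{H^{-1/4}}^2\,dt'.$$

So $\lambda=0$ by Gronwall's inequality.

By (15), the transformed fields $(\phi',A'_\mu)$ now solve (R), with data determined by the original data. Proposition 7 determines these fields, and hence $J_\mu$. The equation $\Box A_\mu=-J_\mu$ then determines $A_\mu$. This determines $\chi$, and finally $\phi=e^{i\chi}\phi'$. The proof of Theorem 1 is complete. ∎

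## Appendix. Existence in Lorenz gauge requires $r\le s$

This appendix is not used in the proof of Theorem 1.

**Proposition 9.** *Let $1<s<r\le s+1$. There are data with the regularity in (L), satisfying (3) and $a_\mu=0$, $\dot a_0=0$, for which (2) has no solution in the class (4) for any $T>0$.*

*Proof.* Take a real $0\ne\zeta\in C_c^\infty(\{|x|<1\})$ and put

$$g=\zeta(x)\sum_{k\ge1}k^{-2}2^{-k(s-1)}\cos(2^kx_1).$$

Then $\langle\xi\rangle^{s-1}\hat g\in L^1\cap L^2$, but $g\notin H^{s-1+\eta}$ for any $\eta>0$. Choose a real $\phi_0\in C_c^\infty$ equal to $1$ on $\{|x|\le2\}$. Set $\phi_1=-ig$ and $\dot a=\nabla\Delta^{-1}g\in H^s$. Then (3) holds.

Suppose a solution exists. By uniqueness, its current near $t=0$ is that of the solution $U=(\phi,\pi)$ of Proposition 6 with $\kappa=s$. By (5) and (13), $\mathcal L_{\mathbf A}U\in L^2\mathbf H^s$. If $U^f=(\phi^f,\pi^f)$ is the free Klein–Gordon solution with the same data, Lemma 2(a) gives $\|U-U^f\|_{\mathbf X_t^{s,b}}\lesssim t^{1-b}$. Write

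$$\phi\bar\pi=(\phi-\phi^f)\bar\pi+(\phi^f-\phi_0)\bar\pi+\phi_0\bar\pi.$$

By (13), the first term is $O(t^{1+\varepsilon/2})$ in $L^1([0,t];H^{s-1})$. The second is $O(t^2)$ in that norm, because the Fourier transform of $\phi^f(t)-\phi_0$ is $O(t)$ in $L^1(\langle\xi\rangle^{s-1}d\xi)$. For the third, $\bar\pi(t)=i\cos(t|\nabla|)g+O(t^{1-b})$ in $H^{s-1}$, and $\phi_0=1$ on the support of $\cos(t|\nabla|)g$. Therefore

$$\int_0^t\big\|J_0(t')-\cos(t'|\nabla|)g\big\|_{H^{s-1}}\,dt'\lesssim t^{1+\varepsilon/2}.$$

The Lorenz potential $A_0$ has zero data, so

$$e^{-it|\nabla|}(\partial_t+i|\nabla|)A_0(t)=\int_0^te^{-it'|\nabla|}J_0\,dt'=\tfrac t2\,g+O_{H^s}(1)+O_{H^{s-1}}(t^{1+\varepsilon/2}).$$

By (4), the left side is bounded in $H^{r-1}$. Hence

$$t\|g_N\|_{H^{s-1}}\lesssim N^{s-r}+t^{1+\varepsilon/2}.$$

Taking $t=N^{(s-r)/2}$ for large $N$ shows that $g\in H^{s-1+\eta}$ for some $\eta>0$. This is a contradiction. ∎
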